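\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\nn{\mathbb N}\def\ee{\mathbb E}
\def\cx{\mathcal X}\def\ck{\mathcal K}\def\ch{\mathcal H}\def\cg{\mathcal G}
\def\cn{\mathcal N}\def\cz{\mathcal Z}\def\cb{\mathcal B}\def\ci{\mathcal I}
\def\ez{\epsilon}\def\dz{\delta}\def\tz{\theta}\def\ls{\lesssim}\def\one{\mathbf 1}
\def\ho{{H^1(\mu)}}\def\rbmo{{\mathrm{RBMO}(\mu)}}\def\lb{L^\infty_{b,0}(\mu)}

\begin{document}

\title[Fefferman--Stein decompositions over non-homogeneous spaces]{Fefferman--Stein decompositions and singular integral characterizations of Hardy spaces over non-homogeneous metric measure spaces}
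\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\cx,d,\mu)$ be a geometrically doubling metric measure space with $\mu(B(x,r))\le r^n$, where $\mu$ need not be doubling. This article determines exactly when the singular integral characterization of $H^1$ survives in this setting. The atomic Hardy space $\ho$ is characterized by finitely many Calder\'on--Zygmund operators, or equivalently $\rbmo$ has a Fefferman--Stein decomposition, if and only if the small values of the density $\mu(B(x,r))/r^n$ satisfy a Carleson condition. In particular, such a characterization forces $\mu$, at almost every point, either to have lower density bounded below by a fixed constant or to have finite local potential. It therefore fails, whatever operators are chosen, for the Gauss measure and for Cantor measures whose Cauchy transform is bounded, while it holds for some non-doubling measures. For the Hardy spaces $H^p$ with $p<1$ and for measures with connected support, a singular integral characterization forces Ahlfors regularity.
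\end{abstract}

\keywords{non-homogeneous metric measure space, Hardy space, RBMO, Calder\'on--Zygmund operator, Fefferman--Stein decomposition, Carleson condition, Riesz product, martingale}
\subjclass[2020]{42B30, 42B20, 42B35, 30L99}
\maketitle

\section{Introduction}\label{s1}

The Hardy space $H^1(\rr^D)$ was first defined through singular integrals. In the theory of Stein and Weiss \cite{sw}, it consists of the integrable functions whose Riesz transforms $R_if$ are also integrable. Fefferman and Stein \cite{fs} identified its dual and obtained the decomposition
\begin{equation}\label{1.1}
\mathrm{BMO}(\rr^D)=L^\infty(\rr^D)+R_1L^\infty(\rr^D)+\cdots+R_DL^\infty(\rr^D).
\end{equation}
Uchiyama \cite{u} proved \eqref{1.1} constructively and determined the finite families of smooth homogeneous multipliers that can replace the Riesz transforms. The necessity of his condition, and its model for regular martingales, are due to Janson \cite{j}; see also \cite{ct,ggt}. Christ and Geller \cite{cg} treated homogeneous groups, and results on $C^1$ surfaces and on Ahlfors regular sets with small oscillations can be found in \cite{fk,mmm}. In all these works the measure is doubling. For a group of exponential growth on which the Riesz transform characterization fails, see \cite{sv}.

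Much of Calder\'on--Zygmund theory is now known for measures which satisfy only the growth condition
\begin{equation}\label{1.2}
\mu(B(x,r))\le r^n\quad\text{for all }x\text{ and all }r\in(0,\infty);
\end{equation}
see \cite{ntv,t14}. For such measures on $\rr^D$, Tolsa \cite{t01a} introduced the space $\rbmo$ and its predual $\ho$, and in \cite{t03} he characterized $\ho$ by a grand maximal function. Hyt\"onen \cite{h10} carried $\rbmo$ over to non-homogeneous metric measure spaces, where $\ho$ was constructed in \cite{hyy,bd}. Fu, Lin, Yang and Yang \cite{flyy} then introduced Hardy spaces $H^p$ with $p<1$ on these spaces.

A central result of each of \cite{t01a,hyy,bd,flyy} is that Calder\'on--Zygmund operators map the Hardy space into the corresponding Lebesgue space. The converse question is whether the Hardy space can be recovered from finitely many such operators, as it can on $\rr^D$. For $p=1$ this asks whether $\rbmo$ has a decomposition like \eqref{1.1}. We are not aware of an earlier answer.

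The purpose of this article is to answer this question for every measure satisfying \eqref{1.2} on a geometrically doubling metric space. Put
\[
\tz(x,r):=\frac{\mu(B(x,r))}{r^n}\quad\text{and}\quad \tz_k(x):=\tz(x,2^{-k}).
\]
We prove that there exist Calder\'on--Zygmund operators $T_1,\dots,T_m$ with
\[
\rbmo=L^\infty(\mu)+T_1^*L^\infty(\mu)+\cdots+T_m^*L^\infty(\mu)
\]
if and only if there are $\ez,C\in(0,\infty)$ such that, for all balls $B$,
\begin{equation}\label{1.3}
\sum_{k\in\zz:\ 2^{-k}\le r_B}\ \int_{\{x\in B:\ \tz_k(x)<\ez\}}\tz_k(x)\,d\mu(x)\le C\mu(2B).
\end{equation}
Two features of this result should be kept in mind. When \eqref{1.3} fails, it excludes every finite family of operators, of convolution type or not. When \eqref{1.3} holds, the operators are constructed from $\mu$, and we make no claim that the Riesz transforms can be used.

The article is arranged as follows.

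Section \ref{s2} contains the definitions, the known results that we use, and three elementary lemmas.

In Section \ref{s3}, we state the main result, Theorem \ref{t3.1}, and give its consequences and some examples.

In Section \ref{s4}, we prove that \eqref{1.3} is necessary. At a scale of low density, a Calder\'on--Zygmund operator acts on oscillating functions almost as a multiplication. Along a suitable set of scales, the multipliers of finitely many operators are almost constant, and a random product built on those scales is an approximate common eigenfunction of large Hardy norm. Riesz products were used for counterexamples of this kind in \cite{ggt,j}, and the random version is a discrete multiplicative chaos in the sense of Kahane \cite{k}.

In Section \ref{s5}, we construct a Markov chain which jumps at scale $r$ with probability governed by $\tz(x,r)$, and which turns functions in $\rbmo$ into martingales of bounded mean oscillation. This bounds the Hardy norm by a square function over the scales of high density and a sum over the scales of low density. The idea of embedding $\rbmo$ in a martingale space is due to Conde-Alonso and Parcet \cite{cp}. Our chain is closer to the splines of Auscher and Hyt\"onen \cite{ah}.

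In Section \ref{s6}, we control the square function by singular integrals, using the subharmonicity argument of Chao and Taibleson \cite{ct} and Janson \cite{j}.

In Section \ref{s7}, we control the remaining sum by finitely many positive operators and complete the proof. These operators average over many scales, as do Tolsa's approximations of the identity \cite{t01b,t03}.

Section \ref{s8} shows that the case $p<1$ is more rigid.

We close with some notation. A ball $B$ is open and comes with a center $c_B$ and a radius $r_B$, and $\rho B:=B(c_B,\rho r_B)$. All functions are real-valued, $\|\cdot\|_p$ is the quasi-norm of $L^p(\mu)$, and $\one_E$ is the indicator of $E$. The space of bounded functions with bounded support and integral zero is $\lb$. The letters $C$ and $c$ denote positive constants that may change at each occurrence, $A\ls B$ means $A\le CB$, and $A\sim B$ means $A\ls B\ls A$.

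\section{Preliminaries}\label{s2}

In this section, we fix the setting and collect the tools. Throughout, $(\cx,d)$ is \emph{geometrically doubling}: every ball is covered by at most $N_0$ balls of half the radius. The Borel measure $\mu$ satisfies \eqref{1.2} for a fixed $n\in(0,\infty)$. Thus $\tz_k\le1$ and $\tz_{k+1}\le2^n\tz_k$.

For balls $B\subset S$, let
\[
K_{B,S}:=1+\sum_{k\in\zz:\ r_B\le2^{k}\le r_S}\tz(c_B,2^k).
\]
For the dominating function $\lambda(x,r)=r^n$, this is comparable to both the continuous and the discrete coefficients in \cite{h10,hyy,flyy}.

\begin{definition}\label{d2.1}
(i) A function $g\in L^1_{\rm loc}(\mu)$ belongs to $\rbmo$ if there are a constant $A$ and numbers $g_B$ such that
\begin{equation}\label{2.1}
\int_B|g-g_B|\,d\mu\le A\mu(2B)\quad\text{and}\quad|g_B-g_S|\le AK_{B,S}
\end{equation}
for all balls $B\subset S$. The infimum of such $A$ is $\|g\|_\rbmo$.

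(ii) An \emph{atomic block} is a function $b=\lambda_1a_1+\lambda_2a_2$ with integral zero, where $a_i$ is supported in a ball $B_i$, both $B_i$ lie in a ball $B$, and $\|a_i\|_\infty\le[\mu(2B_i)K_{B_i,B}]^{-1}$. Put $|b|:=|\lambda_1|+|\lambda_2|$. The space $\ho$ consists of all sums $f=\sum_jb_j$ of atomic blocks with $\sum_j|b_j|<\infty$, and $\|f\|_\ho$ is the infimum of $\sum_j|b_j|$.
\end{definition}

\begin{definition}\label{d2.2}
A \emph{Calder\'on--Zygmund operator} is a bounded operator $T$ on $L^2(\mu)$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ off the support of $f$. Here $|K(x,y)|\le C[d(x,y)]^{-n}$ and, for some $\tau\in(0,1]$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{[d(x,x')]^\tau}{[d(x,y)]^{n+\tau}}\quad\text{if }d(x,y)\ge2d(x,x').
\]
\end{definition}

By the size condition, the factor $2$ may be replaced by any number greater than $1$. We use the following known results.

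\begin{lemma}\label{l2.3}
{\rm(i)} \cite{t01a,hyy,bd} The space $\lb$ is dense in $\ho$. The dual of $\ho$ is $\rbmo$ modulo constants, with the pairing $\int fg\,d\mu$ for $f\in\lb$.

{\rm(ii)} \cite[Proposition 6.1 and Corollary 3.6]{h10} If \eqref{2.1} holds, then
\[
\mu(\{x\in B:\ |g(x)-g_B|>t\})\le2\mu(2B)e^{-ct/A}.
\]
Moreover, at almost every $x$ the averages of $g$ converge to $g(x)$ along small doubling balls centered at $x$, so that $|g(x)-g_{B(x,r)}|\ls A[1+\sum_{2^{-k}\le r}\tz_k(x)]$.

{\rm(iii)} \cite{ntv,hyy,bd} A Calder\'on--Zygmund operator is bounded from $\ho$ to $L^1(\mu)$ and is of weak type $(1,1)$. Its maximal truncation is bounded on $L^2(\mu)$.
\end{lemma}

Let $\dz\in(0,1)$ and $r_j:=\dz^j$. We call $\{\psi_j\}_{j\in\zz}$ a \emph{Carleson family} with constant $\ck$ if
\[
\sum_{j:\ r_j\le r_B}\int_B|\psi_j|\,d\mu\le\ck\mu(2B)\quad\text{for all balls }B.
\]
For uniformly bounded $\psi_j$, one may replace $2B$ by $\rho B$ for any $\rho>1$, and $r_j\le r_B$ by $r_j\le Cr_B$, at the cost of changing the constant. To see this, cover $B$ by boundedly many smaller balls centered in $B$, and estimate the boundedly many remaining terms trivially. We shall use this without comment.

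Let $\ch(r)$ be the set of all $\psi$ with $|\psi|\le1$ and $|\psi(x)-\psi(y)|\le[d(x,y)/r]^{1/2}$. The next lemma is a version of the classical fact that the balayage of a Carleson measure lies in BMO.

\begin{lemma}\label{l2.4}
Let $\{\psi_j\}$ be a Carleson family with constant $\ck$ such that $\psi_j\in A\ch(r_j)$ and $|\psi_j(x)|\le A\tz(x,Ar_j)$. Then every finite sum $g=\sum_j\psi_j$ satisfies $\|g\|_\rbmo\le C(1+\ck)$. If all $\psi_j\ge0$, then
\[
\mu\Big(\Big\{x\in B:\ \sum_{r_j\le r_B}\psi_j(x)>t\Big\}\Big)\le C\mu(2B)e^{-ct/(1+\ck)}.
\]
The constants depend only on $A$, $\dz$, $n$ and $N_0$.
\end{lemma}

\begin{proof}
Let $g_B:=\sum_{r_j>r_B}\psi_j(c_B)$. On $B$ we have $|g-g_B-\sum_{r_j\le r_B}\psi_j|\le C$, which gives the first half of \eqref{2.1}. If $B\subset S$, then $|g_B-g_S|$ is at most $C$ plus the sum of $A\tz(c_B,Ar_j)$ over the $r_j$ between $r_B$ and $r_S$. When $r_B\le r_S$, this is $\ls K_{B,S}$. When $r_B>r_S$, it is $\ls1$, because $\mu(B)\le r_S^n$. The last assertion follows from Lemma \ref{l2.3}(ii) and monotone convergence.
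\end{proof}

The density can fall abruptly as the scale decreases, but it can only rise gradually. We shall use this through the following lemma.

\begin{lemma}\label{l2.5}
Let $t_0,\dots,t_m\in[0,1]$ satisfy $t_{k+1}\le2^nt_k$, and let $\ez\in(0,1)$ and $l\in\nn$. The following hold with $C$ depending only on $n$, $l$ and $\ez$.

{\rm(i)} $\displaystyle\sum_{k\ge l,\ t_k<\ez}t_{k-l}\le C\Big(1+\sum_{t_k<2^n\ez}t_k\Big)$.

{\rm(ii)} Let $l\ge6$, and let $\mathcal J$ be the set of all $k\ge l$ with $t_{k-l},\dots,t_k<\ez$ and $t_{k-6}\le2^{n+1}t_k$. Then
\[
\sum_{t_k<2^{-n(l+1)}\ez}t_k\le C\Big(1+\sum_{k\in\mathcal J}t_k\Big).
\]
\end{lemma}

\begin{proof}
(i) We only need to count the $k$ with $t_k<\ez$ and $t_{k-l}\ge2^n\ez$. If $k$ and $k'$ are two such indices and $k'-l>k$, then the sequence takes a value in $[\ez,2^n\ez)$ between them. So their number is at most $(l+1)(1+\#\{k:\ez\le t_k<2^n\ez\})$.

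(ii) Let $I$ be a maximal interval of indices on which $t_k<\ez$, and suppose that $t_k<2^{-n(l+1)}\ez$ somewhere in $I$. Apart from the first $l$ elements, each $k\in I$ lies in $\mathcal J$ or satisfies $t_k<t_{k-6}/2$. Hence $\sum_It_k\le2l\ez+2\sum_{I\cap\mathcal J}t_k$. If $m\notin I$, then the last element $e$ of $I$ satisfies $t_e\ge2^{-n}\ez$. It is therefore preceded by more than $l$ elements of $I$. Thus $e\in\mathcal J$ and $\ez\le2^nt_e$. Summing over $I$ proves (ii).
\end{proof}

\begin{lemma}\label{l2.6}
Let $T$ be a Calder\'on--Zygmund operator with kernel $K$, let $\psi$ be bounded and Lipschitz, and let $h\in L^2(\mu)$ have bounded support. Then, almost everywhere,
\[
T(\psi h)(x)=\psi(x)Th(x)+\int K(x,y)[\psi(y)-\psi(x)]h(y)\,d\mu(y).
\]
\end{lemma}

\begin{proof}
Let $Uh$ be the difference of the two sides. By Schur's test, $U$ is bounded on $L^2(B)$ for each ball $B$, and $Uh$ vanishes off the support of $h$. Approximating by closed sets, we see that $U$ maps $L^2(E)$ into itself for every Borel set $E\subset B$. The identity is unchanged when a constant is subtracted from $\psi$, and $\int_{B(x,s)}[d(x,y)]^{1-n}d\mu(y)\ls s$. So the norm of $U$ on $L^2(E)$ is $\ls\operatorname{diam}E$. Partitioning $B$ into small sets gives $U=0$.
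\end{proof}

\section{Fefferman--Stein Decompositions of $\rbmo$}\label{s3}

In this section, we state the main result and describe what it says about particular measures. For a Calder\'on--Zygmund operator $T$, let $T^*:L^\infty(\mu)\to\rbmo$ be the adjoint of $T:\ho\to L^1(\mu)$.

\begin{theorem}\label{t3.1}
Let $(\cx,d)$ be geometrically doubling and let $\mu$ satisfy \eqref{1.2}. The following statements are equivalent.

{\rm(i)} There exist $\ez,C\in(0,\infty)$ such that \eqref{1.3} holds for all balls $B$.

{\rm(ii)} There exist finitely many Calder\'on--Zygmund operators $T_1,\dots,T_m$ such that
\begin{equation}\label{3.1}
\|f\|_\ho\sim\|f\|_1+\sum_{i=1}^m\|T_if\|_1\quad\text{for all }f\in\ho.
\end{equation}

{\rm(iii)} There exist finitely many Calder\'on--Zygmund operators $T_1,\dots,T_m$ such that every $g\in\rbmo$ can be written, modulo constants, as
\[
g=g_0+\sum_{i=1}^mT_i^*g_i\quad\text{with}\quad\sum_{i=0}^m\|g_i\|_\infty\ls\|g\|_\rbmo.
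\]
\end{theorem}

By Lemma \ref{l2.3}, the map $f\mapsto(f,T_1f,\dots,T_mf)$ is bounded from $\ho$ to $[L^1(\mu)]^{m+1}$. It is bounded below if and only if its adjoint is onto. So (ii) and (iii) are equivalent, with the same operators. We prove that (ii) implies (i) in Section \ref{s4}, and that (i) implies (ii) in Sections \ref{s5}--\ref{s7}.

\begin{remark}\label{r3.2}
Suppose that $\ho$ equals, as a set, the space of all $f\in L^1(\mu)$ with integral zero and $T_1f,\dots,T_mf\in L^1(\mu)$. The latter space is complete, because the $T_i$ are of weak type $(1,1)$. Then \eqref{3.1} follows from the open mapping theorem. So \eqref{1.3} is also necessary for this form of characterization.
\end{remark}

\begin{corollary}\label{c3.3}
If $\ho$ is characterized by finitely many Calder\'on--Zygmund operators, then there is $c>0$ such that, for $\mu$-almost every $x$,
\[
\liminf_{r\to0}\frac{\mu(B(x,r))}{r^n}\ge c\qquad\text{or}\qquad\int_{B(x,1)}\frac{d\mu(y)}{[d(x,y)]^n}<\infty.
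\]
\end{corollary}

\begin{proof}
By \eqref{1.3}, for almost every $x$ the terms $\tz_k(x)<\ez$ with $k\ge0$ are summable. So only finitely many of them lie in $[2^{-n}\ez,\ez)$. Since $\tz_{k+1}\le2^n\tz_k$, either $\tz_k(x)\ge\ez$ for all large $k$, or $\tz_k(x)<\ez$ for all large $k$. In the second case $\sum_{k\ge0}\tz_k(x)<\infty$.
\end{proof}

\begin{example}\label{e3.4}
The measures below are normalized so that \eqref{1.2} holds.

(i) Every Ahlfors $n$-regular measure satisfies \eqref{1.3}.

(ii) Let $n=1$, and let $\mu$ be length on the horizontal axis of $\rr^2$ plus area on $[0,1]^2$. This measure is not doubling. At a point of the square at height $t$, we have $\tz(x,r)\ls r$ for $r\le t$ and $\tz(x,r)\gtrsim1$ for $r\ge2t$. Hence \eqref{1.3} holds, and $\rbmo$ has a Fefferman--Stein decomposition.

(iii) Let $d\mu=w\,dx$ on $\rr^n$ with $w$ bounded. By Corollary \ref{c3.3}, there is no such decomposition unless $w$ is essentially bounded below on $\{w>0\}$. This excludes the Gauss measure of \cite[Example 6.4]{flyy}.

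(iv) Let $n=1$, and let $\mu$ be the natural measure on the planar corner Cantor set whose $k$-th generation consists of $4^k$ squares of side $4^{-k}(k+2)/2$. The densities are comparable to $1/(k+2)$ and are square summable, so the Cauchy transform is bounded on $L^2(\mu)$; see \cite{t14}. Both alternatives in Corollary \ref{c3.3} fail at every point of the support. Thus neither the Cauchy transform nor any other finite family characterizes $\ho$.
\end{example}

\begin{remark}\label{r3.5}
Let $(\cx,d,\mu)$ be a non-homogeneous space as in \cite{flyy}, and suppose that its dominating function satisfies $\lambda(x,Ar)\ge2\lambda(x,r)$ for some $A$ and all $x$ and $r$. By \cite{ms}, $\lambda(x,d(x,y))\sim[d'(x,y)]^n$ for some metric $d'$ and some $n$. The balls of $d$ and $d'$ agree up to bounded dilations, and the two metrics define the same Calder\'on--Zygmund operators and the same Hardy space. So Theorem \ref{t3.1} applies to $(\cx,d',c\mu)$. We do not treat dominating functions without this reverse doubling property.
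\end{remark}

\section{Necessity of the Carleson Condition}\label{s4}

In this section, we show that (ii) of Theorem \ref{t3.1} implies (i). We first need a lower bound for the Hardy norm. It is a special case of the easy half of Tolsa's theorem \cite{t03}, and we include the proof for metric spaces.

Fix a Lipschitz function $\phi$ with $\one_{[0,3]}\le\phi\le\one_{[0,4)}$, and let
\[
\Phi_kf(x):=2^{kn}\int\phi(2^kd(x,y))f(y)\,d\mu(y),\qquad\cn f(x):=\sup\Big|\sum_kb_k\Phi_kf(x)\Big|.
\]
The supremum is over all finitely supported sequences with $0\le b_k\le1$ and $\sum_kb_k\Phi_k1(x)\le1$.

\begin{lemma}\label{l4.1}
For all $f\in\ho$, $\|\cn f\|_1\ls\|f\|_\ho$.
\end{lemma}

\begin{proof}
The operator $\cn$ is a contraction on $L^\infty(\mu)$. The kernels $\sum_kb_k2^{kn}\phi(2^kd(x,y))$ satisfy the size condition, and the smoothness condition in $y$, uniformly in $\{b_k\}$. Let $b$ be an atomic block as in Definition \ref{d2.1}. Then
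\[
\int_{2B_i}\cn a_i\,d\mu\le1,\qquad\int_{2B\setminus2B_i}\cn a_i\,d\mu\ls K_{B_i,B}\|a_i\|_1\le1,\qquad\int_{\cx\setminus2B}\cn b\,d\mu\ls\|b\|_1\le|b|.
\]
Each $\Phi_kf(x)$ is continuous in $f\in L^1(\mu)$, so we may sum over the blocks.
\end{proof}

Let $\ez\in(0,1)$ and $l\ge6$. We call a pair $(x,k)$ \emph{good} if
\begin{equation}\label{4.1}
\tz_{k-l}(x),\dots,\tz_k(x)<\ez\quad\text{and}\quad\mu(B(x,2^{6-k}))\le2^{7n+1}\mu(B(x,2^{-k})).
\end{equation}

\begin{lemma}\label{l4.2}
Suppose that \eqref{1.3} fails for every threshold. Then there is $c_0>0$, depending only on $n$ and $N_0$, with the following property. For all $\ez$, $l$ and $M'>0$, there are a ball $S$, a finite set $\ci\subset\{k:2^{-k}\le r_S/20\}$ and a Borel set $E\subset S$ such that $\mu(E)\ge c_0\mu(2S)>0$ and
\[
\sum_{k\in\ci:\ (x,k)\ \mathrm{good}}\tz_k(x)\ge M'\quad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
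Let
\[
\widetilde\tz_k(x):=2^{kn}\int\min\{1,(2-2^kd(x,y))_+\}\,d\mu(y),
\]
so that $\tz_k\le\widetilde\tz_k\le2^n\tz_{k-1}$. Put $\ez_1:=2^{-n(l+2)}\ez$ and $\sigma_k:=(\min\{\widetilde\tz_k,\ez_1-\widetilde\tz_k\})_+$. These functions are $C2^k$-Lipschitz with $C$ independent of $\ez$. Moreover, $\sigma_k\le2^n\tz_{k-1}\one_{\{\tz_k<\ez_1\}}$, and $\sigma_k\ge\tz_k$ wherever $\tz_{k-1}<2^{-n-1}\ez_1$.

Let $\ez_2:=2^{-8n-1}\ez_1$. By Lemma \ref{l2.5}, for sums over any finite interval of indices,
\begin{equation}\label{4.2}
\sum_{\tz_k(x)<\ez_2}\tz_k(x)\le C'\Big[1+\sum_k\sigma_k(x)\Big],\qquad
\sum_k\sigma_k(x)\le C'\Big[1+\sum_{(x,k)\ \mathrm{good}}\tz_k(x)\Big],
\end{equation}
where $C'$ depends on $\ez$ and $l$. The first inequality uses part (ii) of that lemma with $6$ in place of $l$, and the second uses parts (i) and (ii) in turn.

Let $\ck$ be the least Carleson constant of $\{\sigma_k\}_{|k|\le J}$. It is finite. By the first inequality in \eqref{4.2} and the hypothesis, it tends to infinity with $J$. For a ball $S$, let $\sigma_S$ be the sum of the $\sigma_k$ with $|k|\le J$ and $2^{-k}\le r_S$. Choose $S$ with $\int_S\sigma_S\,d\mu\ge\ck\mu(2S)/2>0$. If $\ck\ge1$, then Lemma \ref{l2.4} gives $\int_S\sigma_S^2\,d\mu\ls\ck^2\mu(2S)$. By the Cauchy--Schwarz inequality, $E:=\{x\in S:\sigma_S(x)\ge\ck/4\}$ has measure at least $c_0\mu(2S)$. Now take $J$ large, apply the second inequality in \eqref{4.2}, and discard the at most five indices with $2^{-k}>r_S/20$.
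\end{proof}

\begin{proposition}\label{p4.3}
If \eqref{1.3} fails for every threshold, then \eqref{3.1} fails for every finite family of Calder\'on--Zygmund operators.
\end{proposition}

\begin{proof}
Suppose that \eqref{3.1} holds. Write $T:=(T_1,\dots,T_m)$, and let $K$ be its $\rr^m$-valued kernel. We shall choose a small $\eta$, a large $M$, a large $l$ and a small $\ez$, in this order. Implicit constants are independent of all four. The constants $C_M$ depend on $M$ but not on $l$ or $\ez$.

\textbf{Step 1. Selection of scales.} Take $S$, $\ci$ and $E$ from Lemma \ref{l4.2}, with $M'$ to be specified. Let $\chi:=\one_{(3/2)S}$ and
\[
t_k(x):=\int_{\cx\setminus B(x,10\cdot2^{-k})}K(x,y)\chi(y)\,d\mu(y).
\]
By Lemma \ref{l2.3}(iii), $\sup_k|t_k|\le A$ on at least half of $E$, where $A$ depends only on $T$ and $c_0$. Cover $\{a\in\rr^m:|a|\le A\}$ by $N_\eta$ balls of radius $\eta$ centered in it, and set $M':=N_\eta M$. By the pigeonhole principle, there are a center $a$ and a set $E'\subset E$ with $\mu(E')\ge c_0\mu(2S)/(2N_\eta)$ such that
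\begin{equation}\label{4.3}
\sum_{k\in\ci:\ x\in G_k}\tz_k(x)\ge M\quad\text{for all }x\in E',
\end{equation}
where $G_k:=\{x\in S:\ (x,k)\text{ is good and }|t_k(x)-a|\le\eta\}$.

We define functions $V_k$ by increasing induction on $k$, starting from zero. For $k\in\ci$, let $\cz_k$ be a maximal $2^{-k}$-separated subset of $G_k\cap\{V_{k-1}\le M\}$. For other $k$, let $\cz_k:=\emptyset$. A point $z\in\cz_k$ is understood to carry its index $k$. Put
\[
B_z:=B(z,2^{-k}),\qquad c_z:=[\tz_k(z)]^{1/2},\qquad\psi_z(x):=\min\{1,(2-2^kd(x,z))_+\},
\]
and define $\Delta_k:=\sum_{z\in\cz_k}c_z^2\psi_z^2$, $V_k:=V_{k-1}+\Delta_k$ and $V:=\sum_k\Delta_k$.

We have $\Delta_k\ls\ez$, and $V_k$ is $C\ez2^k$-Lipschitz. Hence $V\le M+1$ when $\ez$ is small. Let $x\in E'$ and $V(x)\le M$. Then, whenever $k\in\ci$ and $x\in G_k$, the point $x$ lies in some $B_z$ with $z\in\cz_k$, and \eqref{4.1} gives $\tz_k(x)\ls c_z^2\le\Delta_k(x)$. By \eqref{4.3}, we conclude that $V\gtrsim M$ on all of $E'$. Since $V$ is supported in $2S$,
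\begin{equation}\label{4.4}
\frac{M}{N_\eta}\mu(2S)\ls\int V\,d\mu\le(M+1)\mu(2S).
\end{equation}

\textbf{Step 2. The random product.} Let $\xi_z$ be independent uniform signs on a probability space $\Omega$, and put
\[
g_k:=\sum_{z\in\cz_k}\xi_zc_z\psi_z,\qquad f_k:=\prod_{i\le k}(1+g_i),\qquad f:=\prod_k(1+g_k).
\]
For small $\ez$ we have $|g_k|\le1/2$. For each $x$, the sequence $f_k(x)$ is a positive martingale with $\ee f_k(x)=1$ and $\ee f_k(x)^2=\prod_{i\le k}[1+\Delta_i(x)]\le e^{M+1}$. Telescoping the product and using independence, we get
\begin{equation}\label{4.5}
\|f_k(x)-f_k(y)\|_{L^2(\Omega)}\le C_M\ez^{1/2}2^kd(x,y).
\end{equation}
With $h_z:=f_{k-1}\psi_z$ for $z\in\cz_k$, we have $f-1=\sum_k\sum_{z\in\cz_k}\xi_zc_zh_z$. The function $h_z$ depends only on signs of earlier index. So the terms of this sum are orthogonal in $L^2(\Omega)$, and they remain so when deterministic linear functionals are applied to the $h_z$.

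For fixed $x$, split the indices into consecutive \emph{blocks}. On each \emph{full} block $\sum\Delta_k(x)\in[1,2]$, and on a final block $\sum\Delta_k(x)<1$. There are at most $V(x)+1$ blocks, and at least $[V(x)-1]/2$ of them are full.

Our test function is $F:=(f-\bar f)\chi$, where $\bar f$ is the mean of $f$ on $(3/2)S$. Then $F\in\lb$, $\ee\bar f=1$ and $\ee\|F\|_1\le2\mu(2S)$.

\textbf{Step 3. The upper bound.} We claim that, for some $\kappa>0$ depending only on $n$,
\begin{equation}\label{4.6}
\ee\|TF\|_1\le C\mu(2S)+C\eta\int V\,d\mu+C_M\ez^\kappa\mu(2S).
\end{equation}
By cancellation, $\int_{\cx\setminus2S}|TF|\,d\mu\ls\|F\|_1$. On $2S$, Lemma \ref{l2.6} gives
\begin{equation}\label{4.7}
TF=(f-\bar f)T\chi-a(f-1)+\sum_z\xi_zc_zR_z-\sum_z\xi_zc_zh_z(\widetilde t_z-a),
\end{equation}
where
\[
R_z(x):=\int_{10B_z}K(x,y)[h_z(y)-h_z(x)]\,d\mu(y),\qquad
\widetilde t_z(x):=\int_{\cx\setminus10B_z}K(x,y)\chi(y)\,d\mu(y).
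\]
Here $\widetilde t_z$ is needed only on $2B_z$. The first two terms of \eqref{4.7} have expected norm $\ls\mu(2S)$ in $L^1(2S)$, since $\ee f=1$ and $T$ is bounded on $L^2(\mu)$.

Consider the third term. Let $z\in\cz_k$ and $r:=2^{-k}$. By \eqref{4.5},
\[
\|h_z(y)-h_z(x)\|_{L^2(\Omega)}\le C_M\min\{1,d(x,y)/r\}.
\]
Also $\mu(10B_z)\ls\ez r^n$. For $x\in20B_z$, we split the integral at $d(x,y)=\ez^{1/(n+1)}r$ and obtain $\|R_z(x)\|_{L^2(\Omega)}\le C_M\ez^{1/(n+1)}$. For $x\notin20B_z$, this norm is at most $C_M\mu(2B_z)[d(x,z)]^{-n}$. By \eqref{1.2} and \eqref{4.1}, it follows that $\ee\|R_z\|_2^2\le C_M\ez^{2\kappa}\mu(B_z)$ with $\kappa:=\min\{1/2,1/(n+1)\}$. Since $\sum_zc_z^2\mu(B_z)\le\int V\,d\mu$, orthogonality, \eqref{4.4} and the Cauchy--Schwarz inequality bound the contribution of this term by $C_M\ez^\kappa\mu(2S)$.

For the last term, note that $\widetilde t_z(z)=t_k(z)$. For $x\in2B_z$, the smoothness of $K$ and \eqref{4.1} give
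\[
|\widetilde t_z(x)-t_k(z)|\ls\sum_{i\ge0}2^{-i\tau}\tz_{k-i}(z)\ls\ez+2^{-l\tau}.
\]
We take $l$ and $\ez$ so that $|\widetilde t_z-a|\le2\eta$ on $2B_z$. Fix $x$ and a block, and let $u$ be the value of the martingale $f_k(x)$ just before the block. Given the signs preceding the block, the part of the last sum coming from this block has second moment at most $8e^2\eta^2u^2$. Since $\ee u=1$, its expected modulus is $\ls\eta$. Summing over the blocks and integrating over $2S$ proves \eqref{4.6}.

\textbf{Step 4. The lower bound.} We claim that
\begin{equation}\label{4.8}
\ee\|\cn F\|_1\ge c\int V\,d\mu-C\mu(2S)-C_M\ez^{1/2}\mu(2S).
\end{equation}
Fix $x\in2S$, and let $k$ satisfy $\Delta_k(x)>0$. Then $x\in2B_z$ for some $z\in\cz_k$. With $\mu_0:=\mu(B(x,6\cdot2^{-k}))$, we get from \eqref{4.1} that $\Delta_k(x)\ls\Phi_k1(x)\sim2^{kn}\mu_0$. Put $A_kh:=\Phi_kh(x)/\Phi_k1(x)$.

By \eqref{4.5}, $\|A_kf_k-f_k(x)\|_{L^2(\Omega)}\le C_M\ez^{1/2}$. By orthogonality,
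\[
\ee|A_k(f-f_k)|^2\le\frac{C_M}{\mu_0^2}\sum_{i>k}\ \sum_{z\in\cz_i,\ 2B_z\subset B(x,6\cdot2^{-k})}\tz_i(z)[\mu(2B_z)]^2.
\]
For each $i$, the measures $\mu(2B_z)$ in the inner sum add up to at most $C\mu_0$, and
\[
\tz_i(z)\mu(2B_z)\ls\min\{\mu_0^22^{in},\ez^22^{-in}\}.
\]
The sum of these minima over $i$ is $\ls\ez\mu_0$. Therefore
\begin{equation}\label{4.9}
\|A_kf-f_k(x)\|_{L^2(\Omega)}\le C_M\ez^{1/2}.
\end{equation}

Number the full blocks by $\beta=1,\dots,L$, and put $Y_\beta:=\sum_{k\in\beta}\Delta_k(x)f_k(x)$. For a small constant $c$, the numbers $b_k:=c\Delta_k(x)/\Phi_k1(x)$ with $k\in\beta$ are admissible in the definition of $\cn$. Since $\chi=1$ on the balls involved, \eqref{4.9} gives
\begin{equation}\label{4.10}
\ee\,\cn F(x)\ge c\,\ee\max_\beta Y_\beta-C-C_M\ez^{1/2}.
\end{equation}

It remains to show that $\ee\max_\beta Y_\beta\gtrsim L$. Let $u_\beta$ be the value of the martingale just before block $\beta$. The conditional expectation of $Y_\beta$ given the preceding signs lies in $[u_\beta,2u_\beta]$. Since $\sqrt{1+t}\le1+t/2-t^2/16$ for $|t|\le1/2$, the conditional expectation of $u_{\beta+1}^{1/2}$ is at most $qu_\beta^{1/2}$, where $q:=e^{-1/16}$. Hence, for $\beta<\beta'$,
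\[
\ee(Y_\beta Y_{\beta'})^{1/2}\le\sqrt2\,q^{\beta'-\beta-1}\,\ee(Y_\beta u_{\beta+1})^{1/2}\le2q^{\beta'-\beta-1}.
\]
So $\ee(\sum_\beta Y_\beta^{1/2})^2\ls L$, and
\[
L\le\ee\sum_\beta Y_\beta\le\ee\Big[\max_\beta Y_\beta^{1/2}\sum_\beta Y_\beta^{1/2}\Big]\ls\Big(\ee\max_\beta Y_\beta\Big)^{1/2}L^{1/2}.
\]
Thus $\ee\max_\beta Y_\beta\gtrsim L\ge[V(x)-1]/2$. Integrating \eqref{4.10} over $2S$ proves \eqref{4.8}.

\textbf{Step 5. Conclusion.} By Lemma \ref{l4.1}, \eqref{3.1}, \eqref{4.6} and \eqref{4.8},
\[
\int V\,d\mu\le C\mu(2S)+C\eta\int V\,d\mu+C_M\ez^\kappa\mu(2S).
\]
Choose $\eta$ with $C\eta\le1/2$. For any $M$, we may then choose $l$ and $\ez$ as above and so that $C_M\ez^\kappa\le1$. This gives $\int V\,d\mu\ls\mu(2S)$, which contradicts \eqref{4.4} when $M$ is large.
\end{proof}

\section{A Markov Chain Adapted to $\mu$}\label{s5}

In this section and the next two, we assume that \eqref{1.3} holds with a threshold $\ez_0\in(0,1)$. Our aim here is an upper bound for the Hardy norm which separates the scales of high and low density.

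Let $\dz\le1/100$ be a negative power of $2$, depending only on $n$ and $N_0$, to be fixed in Lemma \ref{l5.1}. Put
\[
r_j:=\dz^j\quad\text{and}\quad\ez:=2^{-n}\dz^{2n}\ez_0.
\]
From now on, constants may depend on $\dz$, $\ez_0$ and the constant in \eqref{1.3}, unless we say otherwise.

Let $\cz_j$ now denote a maximal $r_j$-separated subset of $\{x:\tz(x,r_j)\ge\ez\}$. For $z\in\cz_j$, put
\[
\psi_z(x):=\min\{1,(2-d(x,z)/r_j)_+\},\qquad\varphi_z:=\frac{\psi_z}{\max\{1,\sum_{z'\in\cz_j}\psi_{z'}\}},\qquad m_z:=\int\varphi_z\,d\mu.
\]
Then $m_z\sim r_j^n$. The function $\chi_j:=1-\sum_{z\in\cz_j}\varphi_z$ takes values in $[0,1]$ and vanishes where $\tz(x,r_j)\ge\ez$. Define the symmetric kernel
\[
p_j(x,y):=\sum_{z\in\cz_j}\frac{\varphi_z(x)\varphi_z(y)}{m_z}+\frac{\chi_j(x)\chi_j(y)}{r_j^n}\Big(1-\frac{d(x,y)}{r_j}\Big)_+,
\]
which vanishes for $d(x,y)\ge4r_j$. Let $\vartheta_j(x):=\int p_j(x,y)\,d\mu(y)$. Then $1-\chi_j\le\vartheta_j\le1$. So
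\[
Q_jh(x):=\int p_j(x,y)h(y)\,d\mu(y)+[1-\vartheta_j(x)]h(x)
\]
is a symmetric Markov operator. In particular, it preserves integrals and is a contraction on each $L^p(\mu)$.

\begin{lemma}\label{l5.1}
If $\dz$ is small enough, then the following hold.

{\rm(i)} $\vartheta_j(x)\gtrsim\tz(x,r_{j+1})$.

{\rm(ii)} The limit $P_j:=\lim_{k\to\infty}Q_jQ_{j+1}\cdots Q_k$ exists strongly in $L^2(\mu)$, and $P_j\to I$ strongly as $j\to\infty$. The operator $P_j$ enlarges supports by at most $5r_j$.

{\rm(iii)} If $h$ has bounded support, $|h|\le1$ and $h$ is $r_j^{-1}$-Lipschitz, then $P_{j+1}^*h\in C\ch(r_j)$.
\end{lemma}

\begin{proof}
The functions $\varphi_z$ and $\chi_j$ are $Cr_j^{-1}$-Lipschitz, with $C$ depending only on $N_0$. If $\chi_j(x)\le3/4$, then $\vartheta_j(x)\ge1/4$. Otherwise $\chi_j\ge1/2$ on $B(x,r_{j+1})$ for small $\dz$, and the second part of $p_j$ gives (i).

Let $h$ be $L$-Lipschitz, and put $h_z:=m_z^{-1}\int h\varphi_z\,d\mu$. We have
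\[
Q_jh(x)-h(x)=\sum_z\varphi_z(x)[h_z-h(x)]+\frac{\chi_j(x)}{r_j^n}\int\chi_j(y)\Big(1-\frac{d(x,y)}{r_j}\Big)_+[h(y)-h(x)]\,d\mu(y).
\]
Hence $\|Q_jh-h\|_\infty\le4Lr_j$, and $Q_jh$ is $C_0L$-Lipschitz. Here $C_0$ depends only on $n$ and $N_0$, and not on $\ez$ or $\dz$. We require $C_0\le\dz^{-1/2}$.

The first estimate, the contraction property and the density of Lipschitz functions give (ii). For $h$ as in (iii), let $h^{(i)}:=Q_i\cdots Q_{j+1}h$. This function is $(r_ir_j)^{-1/2}$-Lipschitz, so $\|h^{(i+1)}-h^{(i)}\|_\infty\le4(r_i/r_j)^{1/2}$. Therefore $h^{(i)}$ converges uniformly to $P_{j+1}^*h$, with error $\ls(r_i/r_j)^{1/2}$. If $r_{i+1}<d(x,y)\le r_i\le r_j$, comparison with $h^{(i)}$ gives $|P_{j+1}^*h(x)-P_{j+1}^*h(y)|\ls[d(x,y)/r_j]^{1/2}$. This proves (iii).
\end{proof}

Let $V_j(x,\cdot):=P_{j+1}^*[p_j(x,\cdot)]$ and $V_jh(x):=\int V_j(x,y)h(y)\,d\mu(y)$. By Lemma \ref{l5.1},
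\begin{equation}\label{5.1}
V_j(x,\cdot)\ge0,\qquad V_j(x,\cdot)=0\text{ outside }B(x,5r_j),\qquad r_j^nV_j(x,\cdot)\in C\ch(r_j).
\end{equation}
We have $P_jh=V_jh+(1-\vartheta_j)P_{j+1}h$. Iterating, we get, for $h\in L^2_{\rm loc}(\mu)$,
\begin{equation}\label{5.2}
P_jh=\sum_{i\ge j}\Pi_{j,i}V_ih+\Pi_{j,\infty}h\quad\text{a.e.},\qquad\text{where }\Pi_{j,i}:=\prod_{j\le s<i}(1-\vartheta_s).
\end{equation}

For $z\in\cz_j$, put $e_z:=m_z^{-1}P_{j+1}^*\varphi_z$. This function has integral $1$, is supported in $B(z,3r_j)$, and satisfies $r_j^ne_z\in C\ch(r_j)$. Let $\mathcal P_j$ be the set of pairs $\pi=(z,z')\in\cz_j\times\cz_{j+1}$ with $d(z,z')<7r_j$. For such a pair, let $e_\pi:=e_z-e_{z'}$, $B_\pi:=B(z,7r_j)$ and $c_\pi(f):=\int fe_\pi\,d\mu$. The scales of high density give rise to the square function
\[
Gf:=\Big(\sum_j\sum_{\pi\in\mathcal P_j}|c_\pi(f)|^2\one_{B_\pi}\Big)^{1/2}.
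\]
For the scales of low density, put
\[
L_j:=\{\chi_j>0\}\cup\{\chi_{j+1}>0\},\qquad V_j^\sharp f(x):=\sup_{d(x,x')<4r_j}\big[|V_jf(x')|+|V_{j+1}f(x')|\big].
\]

\begin{proposition}\label{p5.2}
For all $f\in\lb$,
\[
\|f\|_\ho\ls\|f\|_1+\|Gf\|_1+\sum_{j\in\zz}\int_{L_j}V_j^\sharp f\,d\mu.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l2.3}(i), it suffices to estimate $\int fg\,d\mu$ when $g$ satisfies \eqref{2.1} with $A=1$.

\textbf{Step 1.} Put $\gamma_j(x):=g_{B(x,r_j)}$ and $H_{j,i}(x):=\sum_{s=j}^i\tz(x,r_s)$. By Lemma \ref{l5.1}(i), $\Pi_{j,i}\ls e^{-cH_{j,i}}$. By \eqref{5.1} and Lemma \ref{l2.3}(ii), for $i\ge j$,
\[
V_i(|g-\gamma_j(x)|^2)(x)\ls\tz(x,r_{i-1})[1+H_{j,i}(x)]^2,\qquad|g(x)-\gamma_j(x)|\ls1+H_{j,\infty}(x)\ \text{ a.e.}
\]
Insert these bounds in \eqref{5.2} and compare the sum with $\int_0^\infty(1+t)^2e^{-ct}\,dt$. We obtain, for almost every $x$,
\begin{equation}\label{5.3}
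P_j(|g-\gamma_j(x)|^2)(x)\ls1,\quad\text{and hence}\quad|P_jg(x)-\gamma_j(x)|\ls1.
\end{equation}

\textbf{Step 2.} Choose $j_0$ so that $f$ is supported in a ball $B(x_0,r_{j_0})$. Let $(X_j)_{j\ge j_0}$ be the Markov chain whose step from $X_j$ to $X_{j+1}$ is governed by $Q_j$. Write $\ee_x$ for the expectation given $X_{j_0}=x$. When $x$ is distributed according to $\mu$, so is each $X_j$. Also $d(X_j,X_{j+1})<4r_j$, and $d(X_j,X_k)\le5r_j$ for $k\ge j$.

Put $u_j:=P_jf$. For almost every $x$, both $u_j(X_j)$ and $P_jg(X_j)$ are martingales. We have $|\gamma_j(X_j)-\gamma_{j-1}(X_{j-1})|\ls1$. So \eqref{5.3} and Jensen's inequality give
\[
\ee_x\big[|P_kg(X_k)-P_{j-1}g(X_{j-1})|^2\ \big|\ X_{j_0},\dots,X_j\big]\ls1\quad\text{for }k\ge j>j_0.
\]
That is, the second martingale has bounded BMO norm. Let $d_j:=u_{j+1}(X_{j+1})-u_j(X_j)$. Fefferman's martingale inequality \cite{g}, integrated in $x$, yields
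\[
\Big|\int u_kP_kg\,d\mu-\int u_{j_0}P_{j_0}g\,d\mu\Big|\ls\int\ee_x\Big(\sum_{j_0\le j<k}d_j^2\Big)^{1/2}d\mu(x).
\]
The first integral tends to $\int fg\,d\mu$ as $k\to\infty$. The function $u_{j_0}$ has integral zero and is supported in $B(x_0,6r_{j_0})$, where $|P_{j_0}g-\gamma_{j_0}(x_0)|\ls1$. So the second integral is $\ls\|f\|_1$.

\textbf{Step 3.} Call the $j$-th step \emph{dense} if neither $X_j$ nor $X_{j+1}$ lies in $L_j$. Where $\chi_j=0$, we have $u_j=\sum_z\varphi_z\int fe_z\,d\mu$, and this is a convex combination. Thus, at a dense step, $d_j$ is a convex combination of the numbers $-c_\pi(f)$ with $\pi\in\mathcal P_j$ and $X_k\in B_\pi$. The dense steps therefore contribute at most $\int\ee_xGf(X_k)\,d\mu(x)=\|Gf\|_1$.

We estimate the other steps in $\ell^1$. Let
\[
\omega_j(x):=\int p_j(x,y)\one_{\{x\in L_j\text{ or }y\in L_j\}}\,d\mu(y)\le\vartheta_j(x).
\]
Recall that $1-\vartheta_j$ vanishes off $L_j$, and that $u_j(x)-u_{j+1}(x)=\int p_j(x,y)[u_{j+1}(y)-u_{j+1}(x)]\,d\mu(y)$. By the symmetry of $p_j$, the contribution of the $j$-th step, when it is not dense, is at most
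\begin{align*}
&\iint p_j(x,y)\one_{\{x\in L_j\text{ or }y\in L_j\}}|u_{j+1}(y)-u_j(x)|\,d\mu(x)\,d\mu(y)+\int_{L_j}|u_{j+1}-u_j|\,d\mu\\
&\qquad\le3\int\omega_j(|u_j|+|u_{j+1}|)\,d\mu.
\end{align*}
By \eqref{5.2},
\[
\omega_j(|u_j|+|u_{j+1}|)\le2\omega_j(|V_jf|+|V_{j+1}f|)+2\sum_{i\ge j+2}\vartheta_j\Pi_{j+1,i}|V_if|+2\vartheta_j\Pi_{j+1,\infty}|f|.
\]
Since $\omega_j(x)\le\one_{L_j}(x)+\int_{L_j}p_j(x,y)\,d\mu(y)$, the first term has integral $\ls\int_{L_j}V_j^\sharp f\,d\mu$. For the other two terms, note that $\vartheta_j\Pi_{j+1,i}=\Pi_{j+1,i}-\Pi_{j,i}$, so these numbers sum to at most $1$ over $j$. Moreover, $\Pi_{j+1,i}$ vanishes off $L_{i-1}$ when $i\ge j+2$, and $|V_if|\le V_{i-1}^\sharp f$. Summing over $j$ completes the proof.
\end{proof}

\section{Calder\'on--Zygmund Operators at Scales of High Density}\label{s6}

In this section, we bound $\|Gf\|_1$ by singular integrals. The following lemma is the subharmonicity argument of \cite{ct,j}, in the form that we need. We use the inequalities of Doob and Davis \cite{g}. We also use L\'epingle's inequality \cite{l}: for every adapted sequence $(\xi_k)$,
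\[
\Big\|\Big(\sum_k|\ee_{k-1}\xi_k|^2\Big)^{1/2}\Big\|_1\le2\Big\|\Big(\sum_k|\xi_k|^2\Big)^{1/2}\Big\|_1.
\]

\begin{lemma}\label{l6.1}
Let $(\zeta_k)$ be a finite sequence of $\rr^2$-valued martingale differences with $|\zeta_k|\le1$, and let $(c_k)$ be bounded, real and predictable. Suppose that $\ee_{k-1}\langle\zeta_k,e\rangle^2\ge c_*>0$ on $\{c_k\ne0\}$ for every unit vector $e$. Then
\[
\Big\|\Big(\sum_kc_k^2\Big)^{1/2}\Big\|_1\le C\Big\|\sum_kc_k\zeta_k\Big\|_1,
\]
where $C$ depends only on $c_*$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a random vector with mean zero, $|\zeta|\le1$ and $\ee\langle\zeta,e\rangle^2\ge c_*$ for all unit $e$. We claim that, for some $p\in[1/2,1)$ depending only on $c_*$,
\[
\ee|w+t\zeta|^p\ge|w|^p\quad\text{for all }w\in\rr^2\text{ and }t\in\rr.
\]
We may assume that $|w|=1$ and $1-p\le c_*/2$. For small $|t|$, Taylor's formula gives $\ee|w+t\zeta|^p\ge1+c_*t^2/8-C|t|^3\ge1$. For $|t|\ge4/c_*^2$, we have $\ee|w+t\zeta|^p\ge c_*|t|^{1/2}-1\ge1$. For the remaining $t$, which form a compact set not containing $0$,
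\[
\ee|w+t\zeta|-1=\ee\big[|w+t\zeta|-\langle w+t\zeta,w\rangle\big]\ge\frac{c_*t^2}{2+2|t|}.
\]
The claim follows when $p$ is close enough to $1$.

Let $Z_k:=\sum_{i\le k}c_i\zeta_i$. By the claim, $|Z_k|^p$ is a submartingale. Doob's inequality in $L^{1/p}$ bounds $\|\sup_k|Z_k|\|_1$ by $C\|\sum_kc_k\zeta_k\|_1$. By Davis' inequality, the same bound holds for the norm of $(\sum_k|c_k\zeta_k|^2)^{1/2}$. Since $\ee_{k-1}|c_k\zeta_k|\ge c_*|c_k|$, L\'epingle's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{p6.2}
There are finitely many Calder\'on--Zygmund operators $T_i$ such that $\|Gf\|_1\ls\sum_i\|T_if\|_1$ for all $f\in\lb$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The operators.} Let $\pi=(z,z')\in\mathcal P_j$, so that $\mu(B(z,r_j))\ge\ez r_j^n$. Put $s:=(\ez/4)^{1/n}r_j/4$. Every ball of radius $4s$ has measure at most $\ez r_j^n/4$. By geometric doubling, we can therefore choose successively $y_0,y_1,y_2\in B(z,r_j)$, at mutual distances at least $4s$, with $\mu(B(y_i,s))\gtrsim r_j^n$. Let $\beta_i:=\min\{1,(2-d(\cdot,y_i)/s)_+\}$ and $\alpha_i:=\int\beta_i\,d\mu/\int\beta_0\,d\mu$. For a small constant $c$, define
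\[
\rho_\pi:=c\,(\beta_1-\alpha_1\beta_0,\ \beta_2-\alpha_2\beta_0).
\]
This $\rr^2$-valued function is supported in $B_\pi$, is $Cr_j^{-1}$-Lipschitz, and has integral zero. It satisfies $|\rho_\pi|\le1$ and $\int\langle\rho_\pi,e\rangle^2d\mu\gtrsim r_j^n$ for all unit vectors $e$.

For any set $\mathcal P$ of pairs, let $T_{\mathcal P}f:=\sum_{\pi\in\mathcal P}c_\pi(f)\rho_\pi$. Its kernel satisfies the conditions of Definition \ref{d2.2} with $\tau=1/2$. To prove boundedness on $L^2(\mu)$, let $\pi\in\mathcal P_j$ and $\pi'\in\mathcal P_i$ with $i\ge j$. Since $e_{\pi'}$ has integral zero,
\[
\Big|\int r_j^{n/2}e_\pi\,r_i^{n/2}e_{\pi'}\,d\mu\Big|\ls(r_i/r_j)^{(n+1)/2}.
\]
The number of $\pi'\in\mathcal P_i$ for which the integral is nonzero is $\ls(r_j/r_i)^n$, because each center carries mass $\gtrsim r_i^n$. For given $\pi'$ and $j$, the number of such $\pi$ is bounded. Schur's test with the weights $r_j^{n/2}$ shows that $\{r_j^{n/2}e_\pi\}$ is a Bessel system. The same holds for the components of $\{r_j^{-n/2}\rho_\pi\}$. So both components of $T_{\mathcal P}$ are Calder\'on--Zygmund operators.

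\textbf{Step 2. Splitting the pairs.} By Hyt\"onen and Kairema \cite[Theorem 4.1]{hk}, there are $\dz_0\in(0,1)$ and finitely many systems of nested Borel partitions of $\cx$ into cubes with the following properties. The cubes of generation $k$ have diameter $\ls\dz_0^k$, and each ball $B$ lies in a cube of one of the systems whose generation satisfies $\dz_0^k\sim r_B$. Choose such a cube $I_\pi\supset B_\pi$ for every $\pi$. Each cube of a given generation is chosen a bounded number of times.

Fix a large $N\in\nn$. We split the pairs into finitely many sets $\mathcal P$ so that, within each set, the cubes $I_\pi$ belong to one system, are chosen only once, and have generations in one residue class $k_0+N\zz$. We claim that, for finitely supported coefficients,
\begin{equation}\label{6.1}
\Big\|\sum_{\pi\in\mathcal P}c_\pi\rho_\pi\Big\|_1\sim\Big\|\Big(\sum_{\pi\in\mathcal P}c_\pi^2\one_{I_\pi}\Big)^{1/2}\Big\|_1=:\Sigma.
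\end{equation}

Let $\ee_k$ be the conditional expectation with respect to the cubes of generation $k_0+Nk$, and let $k(\pi)$ be the value of $k$ for $I_\pi$. Then $\ee_{k(\pi)}\rho_\pi=0$, and $|\rho_\pi-\ee_{k(\pi)+i}\rho_\pi|\ls\dz_0^{Ni}\one_{I_\pi}$ for $i\ge1$. Write
\[
\sum_\pi c_\pi\rho_\pi=\sum_\pi c_\pi\ee_{k(\pi)+1}\rho_\pi+\sum_{i\ge1}\sum_\pi c_\pi[\ee_{k(\pi)+i+1}-\ee_{k(\pi)+i}]\rho_\pi.
\]
Each sum over $\pi$ is a martingale. By Davis' inequality, the first has norm $\ls\Sigma$, and the $i$-th of the others has norm $\ls\dz_0^{Ni}\Sigma$. We have $\mu(I_\pi)\ls r_j^n$ for $\pi\in\mathcal P_j$. So, for large $N$, the first martingale satisfies the hypothesis of Lemma \ref{l6.1} with $c_*$ independent of $N$. Its norm is therefore $\gtrsim\Sigma$. This proves \eqref{6.1} when $N$ is large.

\textbf{Step 3.} Let $f\in\lb$ be supported in a ball of radius $R$, and take $c_\pi=c_\pi(f)$. The full square function in \eqref{6.1} is integrable. Indeed, the part with $r_j\le R$ has bounded support and lies in $L^2(\mu)$ by Step 1. For each $r_j>R$, only boundedly many coefficients are nonzero, and each is $\ls\|f\|_1r_j^{-n}(R/r_j)^{1/2}$. By \eqref{6.1} and dominated convergence, the series $T_{\mathcal P}f$ converges in $L^1(\mu)$, and \eqref{6.1} holds for it. Since $B_\pi\subset I_\pi$, summing over the finitely many sets $\mathcal P$ proves the proposition.
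\end{proof}

\section{Calder\'on--Zygmund Operators at Scales of Low Density}\label{s7}

In this section, we estimate the last term in Proposition \ref{p5.2} and complete the proof of Theorem \ref{t3.1}. This is where the Carleson condition is used.

Let $L_j^*:=\{x:\tz(x,r_{j+2})<2^{-n}\ez_0\}$. Every $y\in L_j$ satisfies $\mu(B(y,r_{j+1}))<\ez r_j^n$. So, by the choice of $\ez$, the set $L_j^*$ contains the $r_{j+1}/2$-neighborhood of $L_j$. By \eqref{1.3} and Lemma \ref{l2.5}(i),
\begin{equation}\label{7.1}
\{\tz(\cdot,\Lambda r_j)\one_{L_j^*}\}_j\ \text{ is a Carleson family for each }\Lambda\ge1.
\end{equation}
Define
\[
a_j(x):=\Big(1-\frac{\operatorname{dist}(x,L_j)}{r_{j+2}}\Big)_+,\qquad
\kappa_j(x,y):=\frac{a_j(x)}{r_j^n}\min\Big\{1,\Big(10-\frac{d(x,y)}{r_j}\Big)_+\Big\},
\]
with $a_j:=0$ if $L_j$ is empty. For $f\in\lb$, put
\[
F_j(x):=\sup_{\psi\in\ch(r_j)}\Big|\int\kappa_j(x,y)\psi(y)f(y)\,d\mu(y)\Big|,\qquad\cg(f):=\sum_j\int F_j\,d\mu.
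\]
By \eqref{5.1}, $V_j^\sharp f\ls F_j$ on $L_j$. So the last term in Proposition \ref{p5.2} is $\ls\cg(f)$.

Let $\cb_j$ be the family of balls of radius $r_{j+2}$ centered at a maximal $r_{j+2}$-separated subset of $\{a_j>0\}$. These balls cover $\{a_j>0\}$. The balls $5B$, $B\in\cb_j$, have bounded overlap and lie in $L_j^*$.

\begin{lemma}\label{l7.1}
{\rm(i)} For $f\in\lb$,
\[
\cg(f)\le\cg^*(f):=\sum_j\sum_{B\in\cb_j}\mu(2B)\sup_BF_j\ls\|f\|_\ho.
\]

{\rm(ii)} The positive kernel $\sum_j\kappa_j(x,y)$ defines a bounded operator on $L^2(\mu)$.
\end{lemma}

\begin{proof}
(i) The first inequality is clear. For the second, take any $x_B\in B$ and $\psi_B\in\ch(r_j)$, and let $\Psi_j:=\sum_{B\in\cb_j}\mu(2B)\kappa_j(x_B,\cdot)\psi_B$. Then $\Psi_j\in C\ch(r_j)$ and
\[
|\Psi_j(y)|\ls r_j^{-n}\mu(L_j^*\cap B(y,12r_j)).
\]
By Fubini's theorem and \eqref{7.1}, $\{\Psi_j\}$ is a Carleson family. By Lemma \ref{l2.4}, its finite sums are bounded in $\rbmo$. Lemma \ref{l2.3}(i) now gives (i).

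(ii) For $B\in\cb_j$, let $B':=B(c_B,11r_j)$ and $\alpha_B:=r_j^{-n}\mu(5B)\mu(5B')$. Write $\bar h_S:=[\mu(5S)]^{-1}\int_S|h|\,d\mu$. Then
\[
\sum_j\iint\kappa_j(x,y)|h(x)||f(y)|\,d\mu(x)\,d\mu(y)\le\sum_j\sum_{B\in\cb_j}\alpha_B\,\bar h_B\,\bar f_{B'}.
\]
So it suffices to show that $\sum\alpha_B\bar h_B^2\ls\|h\|_2^2$ and $\sum\alpha_B\bar f_{B'}^2\ls\|f\|_2^2$. We have
\[
\alpha_B\ls\int_{5B}\tz(x,60r_j)\,d\mu(x)\ls\mu(5B)\le\mu(5B').
\]
Hence, by \eqref{7.1}, for any ball $S$ the sum of $\alpha_B$ over all $B$ with $c_B\in2S$ and $5r_B\le r_S$ is $\ls\mu(5S)$.

Split each $\cb_j$ into boundedly many families in which the balls $B'$ are disjoint. Take one such family for each $j$, and keep finitely many balls. Among those with $\bar h_B>t$, Vitali's argument selects disjoint balls $S_i$ such that each of the others meets an $S_i$ of larger radius. Thus
\[
\sum_{\bar h_B>t}\alpha_B\ls\sum_i\mu(5S_i)\le\frac{\|h\|_1}t.
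\]
The same argument applies to the balls $B'$. Interpolation with the trivial $L^\infty$ estimate gives both inequalities.
\end{proof}

\begin{proposition}\label{p7.2}
There are $C,c>0$ such that, for every $N\in\nn$, there exist Calder\'on--Zygmund operators $T_1,\dots,T_N$ with
\[
\cg(f)\le C\Big[\|f\|_1+\sum_{s=1}^N\|T_sf\|_1+e^{-cN}\|f\|_\ho\Big]\quad\text{for all }f\in\lb.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. The operators.} Let $w_j(y):=\int\kappa_j(x,y)\,d\mu(x)$. These functions are uniformly bounded and $Cr_j^{-1}$-Lipschitz. By \eqref{7.1}, they satisfy the hypotheses of Lemma \ref{l2.4}. Fix $x_0\in\cx$, and define $W_j$ by
\[
W_0:=\sum_{i\le0}[w_i-w_i(x_0)]\quad\text{and}\quad W_j-W_{j-1}=w_j.
\]
Then $W_j$ is $Cr_j^{-1}$-Lipschitz and nondecreasing in $j$. Put $W_\infty:=\sup_jW_j$.

Fix a smooth nondecreasing function $Z$ with $Z=0$ on $(-\infty,0]$ and $Z=1$ on $[1,\infty)$. For $l\in\zz$, let
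\[
b_j^l:=\int_0^1Z'(W_{j-1}+tw_j-l)\,dt,\qquad S_lf(x):=\sum_j\int\kappa_j(x,y)b_j^l(y)f(y)\,d\mu(y).
\]
The function $b_j^l$ is bounded and $Cr_j^{-1}$-Lipschitz, and it vanishes unless $l<W_j\le l+C$. Moreover,
\begin{equation}\label{7.2}
w_jb_j^l=Z(W_j-l)-Z(W_{j-1}-l).
\end{equation}
It follows that, for some constant $C_1$,
\begin{equation}\label{7.3}
|S_lf(x)|\ls\sum_{j:\ |W_j(x)-l|\le C_1}F_j(x).
\end{equation}
Let $T_s:=\sum_{l\equiv s\ (\mathrm{mod}\ N)}S_l$. Its kernel is $\sum_j\kappa_j(x,y)b_j(y)$, where $b_j$ is bounded and $Cr_j^{-1}$-Lipschitz. By Lemma \ref{l7.1}(ii), $T_s$ is a Calder\'on--Zygmund operator.

\textbf{Step 2.} We show that
\begin{equation}\label{7.4}
\cg(f)\ls\|f\|_1+\sum_l\|S_lf\|_1.
\end{equation}
Let $m\in\nn$ be large. Fix $j$, $x$ and $\psi\in\ch(r_j)$. Put $\Phi:=\kappa_j(x,\cdot)\psi$ and $l=l(j,x):=\lfloor W_j(x)\rfloor+m$. On the support of $\Phi$ we have $W_j\le l$, so \eqref{7.2} gives $\sum_iw_ib_i^l=Z(W_\infty-l)$ there. Using the definition of $w_i$, we obtain
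\begin{align}\label{7.5}
\int f\Phi\,d\mu&=\int f\Phi\,[1-Z(W_\infty-l)]\,d\mu+\int\Phi\,S_lf\,d\mu\\
&\quad+\sum_i\iint\kappa_i(z,y)b_i^l(y)[\Phi(y)-\Phi(z)]f(y)\,d\mu(y)\,d\mu(z).\nonumber
\end{align}
We bound each term independently of $\psi$, and then integrate in $x$ and sum in $j$.

In the first term, the integrand vanishes unless $W_j(y)\ge W_\infty(y)-m-C$. The sum of $w_j(y)$ over such $j$ is $\ls m$. So this term contributes $\ls m\|f\|_1$.

In the second term, $\kappa_j(x,z)\ne0$ implies $|W_j(z)-l(j,x)+m|\le C$. For fixed $l$ and $z$, the sum of $w_j(z)$ over such $j$ is $\ls1$. So this term contributes $\ls\sum_l\|S_lf\|_1$.

In the $i$-th summand of the third term, only points $y$ with $d(x,y)\le10r_j+10r_i$ matter. For them, $W_i(y)\le W_j(x)+C[1+(i-j)_+]$. Since $b_i^l(y)\ne0$ requires $W_i(y)>l$, only indices $i\ge j+cm$ occur. For such $i$, the function $b_i^l[\Phi-\Phi(z)]$ agrees on $B(z,10r_i)$ with an element of $Cr_j^{-n}\dz^{(i-j)/2}\ch(r_i)$, by McShane's extension theorem. It vanishes on that ball unless $d(x,z)<20r_j$. So the third term is
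\[
\ls\sum_{i\ge j+cm}\dz^{(i-j)/2}r_j^{-n}\int_{B(x,20r_j)}F_i\,d\mu,
\]
and it contributes $\ls\dz^{cm/2}\cg(f)$. By Lemma \ref{l7.1}(i), $\cg(f)$ is finite. Fixing $m$ large, we absorb this contribution and get \eqref{7.4}.

\textbf{Step 3.} Let $O_l:=\{W_\infty\ge l-C_1\}$. By \eqref{7.3}, $S_lf$ vanishes off $O_l$. Fix $s$, and let $l$ and $l'$ run over its residue class modulo $N$. The sets $E_l:=O_l\setminus O_{l+N}$ are disjoint, and $T_sf=\sum_{l'\le l}S_{l'}f$ on $E_l$. Hence
\[
\sum_l\int_{E_l}|S_lf|\,d\mu\le\|T_sf\|_1+\sum_{l'}\sum_{l>l'}\int_{E_l}|S_{l'}f|\,d\mu\le\|T_sf\|_1+\sum_l\int_{O_{l+N}}|S_lf|\,d\mu.
\]
Add the integrals over $O_{l+N}$ to both sides, and sum over $s$. This gives
\begin{equation}\label{7.6}
\sum_{l\in\zz}\|S_lf\|_1\le\sum_{s=1}^N\|T_sf\|_1+2\sum_{l\in\zz}\int_{O_{l+N}}|S_lf|\,d\mu.
\end{equation}
By \eqref{7.3}, the last sum is
\[
\ls\sum_j\sum_{B\in\cb_j}\mu(\{x\in B:\ W_\infty(x)-W_j(x)\ge N-2C_1\})\sup_BF_j.
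\]
Lemma \ref{l2.4}, applied to $\{w_i\}$, bounds the measure here by $Ce^{-cN}\mu(2B)$. So the last sum in \eqref{7.6} is $\ls e^{-cN}\cg^*(f)\ls e^{-cN}\|f\|_\ho$. Together with \eqref{7.4}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
We saw in Section \ref{s3} that (ii) and (iii) are equivalent. By Proposition \ref{p4.3}, (ii) implies (i). Now assume (i). By Propositions \ref{p5.2}, \ref{p6.2} and \ref{p7.2}, for each $N$ there are finitely many Calder\'on--Zygmund operators $T_i$ such that
\[
\|f\|_\ho\le C\Big[\|f\|_1+\sum_i\|T_if\|_1\Big]+Ce^{-cN}\|f\|_\ho\quad\text{for all }f\in\lb,
\]
with $C$ independent of $N$. For large $N$, the last term can be absorbed. The reverse inequality, and the extension to all of $\ho$, follow from Lemma \ref{l2.3}. This proves (ii).
\end{proof}

\section{Hardy Spaces $H^p$ with $p<1$}\label{s8}

In this section, we show that a singular integral characterization for $p<1$ is much more restrictive than for $p=1$.

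Let $\|\cdot\|_{H^p}$ be any of the atomic quasi-norms of \cite[Definition 3.2]{flyy}, with $\lambda(x,r)=r^n$. It is the infimum of $(\sum_i|b_i|^p)^{1/p}$ over the decompositions $f=\sum_ib_i$ into atomic blocks that converge in $L^2(\mu)$. All we need is that a block $b$ has integral zero, is supported in a ball $B$, and satisfies $\|b\|_1\le|b|\,r_B^{n(1-1/p)}$.

\begin{proposition}\label{p8.1}
Let $T_1,\dots,T_m$ be Calder\'on--Zygmund operators with smoothness exponent $\tau$, and let $n/(n+\tau)<p<1$. Suppose that
\[
\|f\|_{H^p}\ls\|f\|_p+\sum_{i=1}^m\|T_if\|_p\quad\text{for all }f\in\lb.
\]
Then there is $A\ge1$ such that $\mu(B(x,Ad(x,y)))\gtrsim[d(x,y)]^n$ for all distinct $x$ and $y$ in the support of $\mu$. In particular, if the support of $\mu$ is connected, then $\mu$ is Ahlfors $n$-regular.
\end{proposition}

\begin{proof}
Let $r:=d(x,y)$ and $\alpha:=n(1/p-1)\in(0,1)$. For $s<r/2$, put
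\[
f:=\frac{\one_{B(x,s)}}{\mu(B(x,s))}-\frac{\one_{B(y,s)}}{\mu(B(y,s))},\qquad\psi:=[r-d(x,\cdot)]_+^\alpha.
\]
The function $\psi$ has bounded support and is $\alpha$-H\"older with constant $1$. So $|\int b\psi\,d\mu|\le|b|$ for every block $b$, and therefore $\|f\|_{H^p}\ge\int f\psi\,d\mu\ge(r/2)^\alpha$.

Let $A\ge4$. On $B(x,Ar)$ we use the weak type $(1,1)$ estimate and Kolmogorov's inequality. Outside this ball we use the cancellation of $f$ and \eqref{1.2}. We obtain
\[
r^{n(1-p)}\ls\|f\|_p^p+\sum_i\|T_if\|_p^p\ls[\mu(B(x,Ar))]^{1-p}+A^{n-(n+\tau)p}r^{n(1-p)}.
\]
The exponent of $A$ is negative, so the last term can be absorbed when $A$ is large. If the support is connected, then $d(x,y)$ takes every value between $0$ and half its diameter as $y$ varies, and the last assertion follows.
\end{proof}

\end{document}
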